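\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\let\ol\overline
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
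\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Exceptional primes of compatible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{\rho_v\}$ be a compatible system of semi-simple representations. We show that distinct irreducible constituents of $\rho_v$ have distinct reductions for all but finitely many $v$, and that these reductions are irreducible above a set of primes of natural density~1. Neither Hodge theory nor finite ramification is assumed, and the group can be any profinite group. In this generality density~1 is optimal. We construct two-dimensional pure crystalline Galois representations with open image, compatible outside a set of density~0, for which the proportion of residually reducible primes exceeds any given function tending to~0 infinitely often.
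\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Patrikis, Snowden, and Wiles \cite{psw} showed that irreducibility in a compatible system of Galois representations survives reduction at a density~1 set of primes. We strengthen their theorem and find the limit of what compatibility alone can give:

\begin{theorem}[Informal version]
In a compatible system, finitely ramified or not, the irreducible constituents remain distinct modulo all but finitely many primes, and remain irreducible modulo a density~1 set of primes. Once infinite ramification is allowed, no better bound on the number of residually reducible primes holds.
\end{theorem}

Precise statements come first, together with a comparison with the literature. We then describe the method.

\subsection{The main theorem}

Let $\Gamma$ be a profinite group, $E$ a number field, $\Pi$ an infinite set of rational primes, and $\Sigma(\Pi)$ the set of places of $E$ above $\Pi$. Suppose given a continuous semi-simple representation $\rho_v \colon \Gamma \to \GL_n(\ol{E}_v)$ for each $v \in \Sigma(\Pi)$. Call $\gamma \in \Gamma$ \emph{rational} if a single polynomial $P_\gamma \in E[t]$ is the characteristic polynomial of $\rho_v(\gamma)$ for all but finitely many $v$. Say that such a $\gamma$ is \emph{good at $\ell$} if none of the exceptions lies above $\ell$. The family $\{\rho_v\}$ is an \emph{abstract compatible system} if, for every finite subset of $\Pi$, the rational elements that are good at all primes of the subset are dense in $\Gamma$. This is the setting of Larsen and Pink \cite[\S 6]{lp}, with coefficients.

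The main example is as follows. Let $\Gamma=\Gamma_F$ be the absolute Galois group of a number field $F$, and let $S$ be a set of places of $F$ of density~0. Assume that for $w \notin S$, and for $v$ of residue characteristic different from that of $w$, the representation $\rho_v$ is unramified at $w$ and $\rho_v(\Frob_w)$ has characteristic polynomial in $E[t]$, independent of $v$. Then $\{\rho_v\}$ is an abstract compatible system by Chebotarev's theorem.

Call a set $X$ of primes \emph{negligible} if for every $\eta>0$ there are a finite Galois extension $L/\bQ$ and a conjugation-stable set $C \subset \Gal(L/\bQ)$, with $\# C<\eta [L:\bQ]$, that contains the Frobenius classes of all but finitely many members of $X$. Negligible sets have natural density~0, and finite unions of them are negligible. A bar over a representation always denotes the semi-simplified reduction.

\begin{theorem} \label{thm:main}
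Let $\{\rho_v\}_{v \in \Sigma(\Pi)}$ be an abstract compatible system. Write $\rho_v=\bigoplus_i \rho_{v,i}^{\oplus m_{v,i}}$ with the $\rho_{v,i}$ irreducible and pairwise non-isomorphic.
\begin{enumerate}[\rm (a)]
\item For all but finitely many $v$, the $\ol{\rho}_{v,i}$ are pairwise non-isomorphic. In fact, their classes in the Grothendieck group are linearly independent.
\item For all $\ell \in \Pi$ outside a negligible set, and all $v \mid \ell$, every $\ol{\rho}_{v,i}$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose every $\rho_v$ is irreducible. For each $\eta>0$ there is a Chebotarev set of primes, of density greater than $1-\eta$, such that $\ol{\rho}_v$ is irreducible for all but finitely many $v \in \Sigma(\Pi)$ above that set.
\end{corollary}

In \cite[Theorem~1.2]{psw}, which extends the regular case \cite[Proposition~5.3.2]{blggt}, irreducibility and distinctness are both obtained on a set of Dirichlet density~1. The hypotheses there are that $\Gamma=\Gamma_F$, that $S$ is finite, and that the $\rho_v$ are defined over $E_v$ and crystalline outside $S$ with bounded Hodge--Tate weights. B\"ockle and Hui \cite[Theorem~1.4]{bh} removed the last two conditions. Their proof still needs $\Gamma=\Gamma_F$ and $S$ finite, since it rests on the theory of abelian $\ell$-adic representations.

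B\"ockle and Hui also record the expectation that each of the two conclusions holds for all but finitely many $v$ \cite[\S 1.3, (i) and (ii)]{bh}. Theorem~\ref{thm:main}(a) proves their statement~(ii) in full. Their statement~(i), on irreducibility, is known for constituents of type~A under two local hypotheses, by Hui \cite[Theorem~1.2]{hui}. Our second result shows that statement~(i) fails badly, already in dimension~2, if ``$S$ is finite'' is relaxed to ``$S$ has density~0,'' even when all other hypotheses of \cite{psw} are kept. Write $\pi(x)$ for the number of primes up to $x$.

\begin{theorem} \label{thm:sharp}
Let $\epsilon(x)$ and $g(x)$ be positive functions tending to $0$ and $\infty$ respectively. There are a set $S$ of primes of natural density~0, integers $a_p$ with $a_p^2<4p$ for $p \notin S$, and continuous representations $\rho_\ell \colon \Gamma_\bQ \to \GL_2(\bZ_\ell)$ for all primes $\ell \ge 5$, such that:
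\begin{enumerate}[\rm (a)]
\item For $p \notin S \cup \{\ell\}$, the representation $\rho_\ell$ is unramified at $p$ and $\rho_\ell(\Frob_p)$ has characteristic polynomial $t^2-a_pt+p$.
\item Every $\rho_\ell$ has open image and is crystalline at $\ell$ with Hodge--Tate weights $0$ and $1$.
\item At most $g(x)$ odd primes $p \le x$ ramify in some $\rho_\ell$ with $\ell \ne p$.
\item There are arbitrarily large $x$ for which $\ol{\rho}_\ell$ is reducible for at least $\epsilon(x)\pi(x)$ primes $\ell \le x$.
\end{enumerate}
\end{theorem}

Thus the bound $o(\pi(x))$ given by Theorem~\ref{thm:main}(b) is best possible. We do not settle statement~(i) for finite $S$. Theorem~\ref{thm:sharp} shows that a proof of it must use more about $S$ than its density.

\subsection{Monodromy groups in the limit}

The proof of Theorem~\ref{thm:main} reduces to systems \emph{over $\bQ$}, by which we mean that $E=\bQ$ and $\rho_\ell$ takes values in $\GL_n(\bQ_\ell)$. Let $G_\ell$ be the Zariski closure of $\im(\rho_\ell)$. Reductive groups are not assumed connected. Fix an embedding $\ol{\bQ} \to \ol{\bQ}_\ell$ for each $\ell$.

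Given a non-principal ultrafilter $\cU$ on $\Pi$, let $k \subset \Omega$ be the ultraproducts of the fields $\bF_\ell \subset \ol{\bF}_\ell$. They have characteristic~0, and our embeddings place $\ol{\bQ}$ inside the algebraically closed field $\Omega$. The $\ol{\rho}_\ell$ combine to give a homomorphism $r_\cU \colon \Gamma \to \GL_n(k)$. Let $H_\cU$ be the Zariski closure of the image of its semi-simplification $r_\cU^{\sss}$. This is a reductive group over $k$. Our main technical result compares it with $G_\ell$.

\begin{theorem} \label{thm:limit}
Let $\{\rho_\ell\}_{\ell \in \Pi}$ be an abstract compatible system over $\bQ$, and let $X \subset \Pi$ be non-negligible. There are a reductive group $G \subset \GL_n$ over $\ol{\bQ}$ and an infinite set $X' \subset X$ with the following properties. For $\ell \in X'$, the group $G_\ell$ is conjugate to $G$ over $\ol{\bQ}_\ell$. For every non-principal ultrafilter $\cU$ containing $X'$, the group $H_\cU$ is conjugate over $\Omega$ to a group between $G^\circ$ and $G$.
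\end{theorem}

Here is the idea. Invariant theory shows that $H_\cU$ is a subgroup of $G$ of the same rank. Every maximal torus of $G_\ell^\circ$ comes from a torus over $\bQ$ attached to a rational element, and so reappears in $H_\cU$. A pigeonhole argument gives one prime $\ell \in X$ whose Frobenius acts on these tori in the same way as that of infinitely many other primes of $X$. Then $H_\cU$ has as many kinds of maximal tori as $G_\ell$ has unramified ones, which forces the dimensions to agree. We never bound the index of the image in the central torus, which is the step that ties the proofs in \cite{psw} and \cite{bh} to number fields.

\begin{remark}
Moving maximal tori from one prime to another, and recognizing a group from the characteristic polynomials of its Weyl group, are ideas of Larsen and Pink \cite{lp}, building on Serre's Frobenius tori. They also underlie Larsen's theorem \cite[Theorem~3.17]{larsen}, which controls the semi-simple part of the image for abstract systems on a set of Dirichlet density~1. We do not use that theorem. The lifting argument behind Theorem~\ref{thm:sharp} is the doubling method of Khare, Larsen, and Ramakrishna \cite{klr}, who used it to build infinitely ramified compatible pairs. We run it with completely split auxiliary primes, as Hamblen--Ramakrishna \cite{hr} and Fakhruddin--Khare--Patrikis \cite{fkp} do for reducible representations. The additional point is to keep the fields $\bQ(\sqrt{a_p^2-4p})$ in a finite list over arbitrarily long ranges of $p$.
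\end{remark}

\section{The tori of a compatible system}

Fix an abstract compatible system $\{\rho_\ell\}_{\ell \in \Pi}$ over $\bQ$. We use two results of Serre, in the form \cite[Propositions~6.12 and~6.14]{lp}. First, the open subgroup $\Gamma^\circ=\rho_\ell^{-1}(G_\ell^\circ)$ is independent of $\ell$. Second, there is a subtorus $T_0$ of the diagonal torus of $\GL_n$ to which the maximal tori of every $G_\ell^\circ$ are geometrically conjugate. Put $N=n! \cdot [\Gamma:\Gamma^\circ]$.

\subsection{Generic elements}

Following \cite[\S 4]{lp}, call $t \in T_0$ \emph{generic} if distinct weights of $T_0$ in the standard representation take distinct values at $t$, and every permutation of the coordinates that carries $t$ into $T_0$ stabilizes $T_0$. Call a polynomial, over a field of characteristic~0, generic if it is the characteristic polynomial of such a $t$ over the algebraic closure. Call a matrix generic if its characteristic polynomial is. The two notions agree on $T_0$. The non-generic points form a proper closed subset of $T_0$, and the characteristic polynomial map is finite on $T_0$. So the generic elements form a dense open subset of $G_\ell^\circ$.

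\begin{lemma} \label{lem:torus}
Let $P \in \bQ[t]$ be generic. There is a torus $T_P$ over $\bQ$, split by the splitting field of $P$, with the following property. Let $K$ be a field of characteristic~0, and let $H \subset \GL_n$ be a connected reductive $K$-group whose maximal tori are geometrically conjugate to $T_0$. If some $h \in H(K)$ has characteristic polynomial $P$, then $H$ has a maximal torus isomorphic to $T_P \otimes K$.
\end{lemma}

\begin{proof}
Suppose $t \in T_0$ is generic and $ata^{-1} \in T_0$. Then $ata^{-1}=sts^{-1}$ for a permutation matrix $s$, which must normalize $T_0$. The matrix $s^{-1}a$ preserves the eigenspaces of $t$, so it centralizes $T_0$. Thus $a$ normalizes $T_0$. It follows that a generic semi-simple matrix $b$ lies in exactly one conjugate $T(b)$ of $T_0$. By uniqueness, $T(b)$ is defined over any field over which $b$ is. Put $T_P=T(b)$ for a semi-simple $b \in \GL_n(\bQ)$ with characteristic polynomial $P$.

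Each root of $H$ is a difference of two weights of the standard representation, so the semi-simple part of $h$ is regular in $H$. Hence $h$ is semi-simple and lies in a maximal torus of $H$, necessarily $T(h)$. Since $h$ and $b$ are conjugate in $\GL_n(K)$, we have $T(h) \cong T_P \otimes K$.
\end{proof}

Call a rational element $\gamma$ \emph{regular} if $P=P_{\gamma^N}$ is generic, and in this case put $T_\gamma=T_P$. This torus splits over the splitting field $K_\gamma$ of $P_\gamma$, which has degree at most $n!$. If $\gamma$ is good at $\ell$, then $T_\gamma \otimes \bQ_\ell$ is isomorphic to a maximal torus of $G_\ell^\circ$. Conversely:

\begin{lemma} \label{lem:transfer}
Let $\ell \in \Pi$ and let $T$ be a maximal torus of $G_\ell^\circ$. Then $T \cong T_\gamma \otimes \bQ_\ell$ for some regular $\gamma$.
\end{lemma}

\begin{proof}
Let $\mathfrak{h}$ be the Lie algebra of the $\ell$-adic Lie group $\im(\rho_\ell)$. It contains the Lie algebra $\mathfrak{g}^{\der}$ of the derived group $G_\ell^{\der}$ of $G_\ell^\circ$, by Chevalley's theorem \cite[Corollary~7.9]{borel}. So $\mathfrak{h}=(\mathfrak{h} \cap \mathrm{Lie}(T))+\mathfrak{g}^{\der}$. Let $T'$ be the Zariski closure of $\im(\rho_\ell) \cap T(\bQ_\ell)$. Then $T'$ contains $T \cap G_\ell^{\der}$. Moreover $T'G_\ell^{\der}$ contains an open subgroup of $\im(\rho_\ell)$, and so equals $G_\ell^\circ$. Hence $T'=T$.

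We can therefore find $t \in \im(\rho_\ell) \cap T(\bQ_\ell)$ with $t^N$ generic. No root vanishes on $t$, so the conjugation map $G_\ell^\circ \times T \to G_\ell^\circ$ is smooth at $(1,t)$. Every element of $\im(\rho_\ell)$ close to $t$ thus lies in a $G_\ell^\circ(\bQ_\ell)$-conjugate of $T$ and has generic $N$th power. Take $\gamma$ rational and good at $\ell$, with $\rho_\ell(\gamma)$ close to $t$.
\end{proof}

\subsection{A pigeonhole lemma}

\begin{lemma} \label{lem:pigeon}
Let $X$ be a non-negligible set of primes and let $B \ge 1$. There is a prime $\ell \in X$ with the following property. Let $K/\bQ$ be any Galois extension of degree at most $B$, possibly ramified at $\ell$, and let $\phi \in \Gamma_{\bQ_\ell}$ be any lift of Frobenius. Then $\phi|_K$ lies in the Frobenius class of infinitely many primes of $X$.
\end{lemma}

\begin{proof}
For $L/\bQ$ finite Galois, let $C_L \subset \Gal(L/\bQ)$ be the union of the classes that occur as the Frobenius class of infinitely many primes of $X$. Put $\delta_L=\# C_L/[L:\bQ]$. By hypothesis $\delta=\inf_L \delta_L$ is positive, so we can choose $L$ with $(1-1/B)\delta_L<\delta$.

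Call $\sigma \in C_L$ \emph{full} if, for every $K$ as in the statement, all extensions of $\sigma$ to $KL$ lie in $C_{KL}$. Suppose no element is full. Choose a field $K_\sigma$ witnessing this for each $\sigma \in C_L$, and let $L'$ be the compositum of $L$ and these fields. Then $C_{L'}$ lies over $C_L$ and omits at least a fraction $1/B$ of every fiber. So $\delta_{L'}<\delta$, which is absurd. Fullness is invariant under conjugation, so any $\ell \in X$ that is unramified in $L$ with full Frobenius class will do.
\end{proof}

\subsection{Unramified monodromy}

For Dirichlet density, the next result is in \cite[\S 8]{lp}.

\begin{proposition} \label{prop:unram}
For $\ell \in \Pi$ outside a negligible set, $G_\ell^\circ$ is quasi-split and splits over an unramified extension of $\bQ_\ell$.
\end{proposition}

\begin{proof}
Fix one regular element. For all but finitely many $\ell$, its torus gives an unramified maximal torus of $G_\ell^\circ$. Discard the other primes. Let $X_s$ be the set of $\ell$ for which $G_\ell^\circ$ has $\bQ_\ell$-rank $s$ and is not quasi-split. Suppose $X_s$ is not negligible, and take $\ell \in X_s$ as in Lemma~\ref{lem:pigeon}, with $B=n!$.

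Let $A$ be a maximal split torus of $G_\ell^\circ$ and $Z$ its centralizer. Then $Z^{\der}$ is non-trivial and anisotropic, and it splits over an unramified extension. By Kneser's theorem \cite[Theorem~6.5]{pr}, its universal cover has a direct factor $\mathrm{Res}_{K/\bQ_\ell} \SL_1(D)$, where $D$ is a central division algebra of degree $d \ge 2$ over $K$. The extension $K/\bQ_\ell$ must be unramified. The field $K'=K(\ell^{1/d})$ has degree $d$ over $K$, so it embeds in $D$, and its norm one elements define a maximal torus $T_1$ of this factor.

Let $\phi$ be a lift of Frobenius fixing $\ell^{1/d}$. It has one orbit on the embeddings of $K$ in $\ol{\bQ}_\ell$ and at least two on those of $K'$. So it fixes a non-zero cocharacter of $T_1$. Let $T$ be a maximal torus of $Z$ containing the image of $T_1$. Then $T$ is maximal in $G_\ell^\circ$ and contains $A$. As $A \cap Z^{\der}$ is finite, the cocharacters of $T$ fixed by $\phi$ have rank at least $s+1$.

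Write $T \cong T_\gamma \otimes \bQ_\ell$ by Lemma~\ref{lem:transfer}. Infinitely many $\ell' \in X_s$ have Frobenius conjugate to $\phi$ on $K_\gamma$, and $\gamma$ is good at one of them. Then $G_{\ell'}^\circ$ contains $T_\gamma \otimes \bQ_{\ell'}$, which has split rank at least $s+1$. This contradicts $\ell' \in X_s$.
\end{proof}

\section{The residual representations}

\subsection{Some group theory}

\begin{lemma} \label{lem:types}
There is a finite list of reductive subgroups of $\GL_n$ over $\ol{\bQ}$ such that each $G_\ell$ is conjugate over $\ol{\bQ}_\ell$ to a member of the list.
\end{lemma}

\begin{proof}
Conjugate so that $T_0$ is a maximal torus of $G_\ell^\circ$. The roots are differences of weights of the standard representation. They determine the coroots, since the sum of the squares of the weights is a Weyl-invariant positive definite form on cocharacters. So there are finitely many possible root data. A representation is determined by its weights and is defined over $\ol{\bQ}$, which gives a finite list of possible identity components $G^\circ$. For each of them, $G_\ell/G^\circ$ is the image of a homomorphism from $\Gamma/\Gamma^\circ$ to $N_{\GL_n}(G^\circ)/G^\circ$. A finite group has no first cohomology in characteristic~0, so the conjugation orbits in the variety of such homomorphisms are open. They are therefore finite in number, and each has a $\ol{\bQ}$-point.
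\end{proof}

The following is a consequence of \cite[Theorem~6.2]{springer}. We include the short proof.

\begin{lemma} \label{lem:springer}
Let $H$ be a connected reductive group over an algebraically closed field, with Weyl group $W$ acting on the complexified character group $V$ of a maximal torus. Let $\theta \in \GL(V)$ have finite order and normalize $W$. The least common multiple of the characteristic polynomials of the elements of $W\theta$ has degree $(\dim H+\rank H)/2$.
\end{lemma}

\begin{proof}
Choose free homogeneous generators $f_i$ of $\bC[V]^W$, of degrees $d_i$, with $f_i(\theta x)=c_if_i(x)$ for scalars $c_i$. For $\zeta \in \bC^\times$, a vector $x$ satisfies $w\theta x=\zeta x$ for some $w \in W$ if and only if $(c_i-\zeta^{d_i})f_i(x)=0$ for all $i$. The map $(f_i)$ is finite and surjective, so the largest $\zeta$-eigenspace of an element of $W\theta$ has dimension $\#\{i : \zeta^{d_i}=c_i\}$. All these elements are diagonalizable, so the least common multiple is $\prod_i (t^{d_i}-c_i)$. Finally, $\sum_i (d_i-1)$ is the number of positive roots.
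\end{proof}

\subsection{The limit group}

\begin{lemma} \label{lem:sub}
Let $G \subset \GL_n$ be a group over $\ol{\bQ}$, and suppose that $G_\ell$ is conjugate to $G$ for a set of $\ell$ belonging to $\cU$. Then $H=H_\cU$ is conjugate over $\Omega$ to a subgroup of $G$ of the same rank, and $\#\pi_0(H)$ divides $N$.
\end{lemma}

\begin{proof}
Write $r=r_\cU^{\sss}$. Take $\gamma_1, \ldots, \gamma_m \in \Gamma$ whose images span the algebra $k[r(\Gamma)]$, so that the group they generate acts semi-simply. By a theorem of Vinberg \cite{vinberg} (see also \cite[Theorem~1.1]{martin}), the map $G^m/\!/G \to \GL_n^m/\!/\GL_n$ of quotients by simultaneous conjugation is finite. Hence the image of $G^m$ in $\GL_n^m/\!/\GL_n$ is closed. It is cut out by polynomials, with coefficients in $\ol{\bQ}$, in the traces of words in the $m$ matrices and their inverses.

These equations hold for $(\rho_\ell(\gamma_i))_i$ whenever $G_\ell$ is conjugate to $G$, so by reduction they hold for $(r(\gamma_i))_i$. Thus there are $g_i \in G(\Omega)$ such that every word has the same trace on $(g_i)$ as on $(r(\gamma_i))$. Project the $g_i$ to a Levi factor of the Zariski closure of the group they generate. This preserves traces and makes the action semi-simple, so the two tuples become conjugate. The closed subsets $\{a \in \GL_n(\Omega) : a\,r(\gamma)a^{-1} \in G\}$, for $\gamma \in \Gamma$, therefore have the finite intersection property. By noetherianity they have a common point, and we may assume $H \subset G$.

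For every rational $\gamma$, the matrix $r(\gamma)$ has characteristic polynomial $P_\gamma$. The Zariski closure of the set of these polynomials contains the image of $T_0$, and so has dimension at least $\rank G$. On the other hand, a fixed power of every element of $H$ lies in $H^\circ$, so the characteristic polynomials of $H$ form a set of dimension at most $\rank H$. The ranks are therefore equal.

By conjugacy of maximal tori in $H^\circ$, the group $(H \cap G^\circ)/H^\circ$ is now a subquotient of the Weyl group of $G^\circ$, which is a subquotient of the symmetric group $S_n$. Since $H/(H \cap G^\circ)$ embeds in $\pi_0(G)$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Proposition~\ref{prop:unram} and Lemma~\ref{lem:types}, we may shrink $X$, keeping it non-negligible, so that for $\ell \in X$ the group $G_\ell^\circ$ is unramified and $G_\ell$ is conjugate to a fixed $G$. Take $\ell \in X$ as in Lemma~\ref{lem:pigeon}, with $B=(n!)^{n!}$.

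The group $G_\ell^\circ$ has a reductive model over $\bZ_\ell$. Fix a maximal torus of its special fiber, with Weyl group $W$, and let $\theta$ be the action of Frobenius on its characters. By Lang's theorem, each $x \in W\theta$ gives the action of Frobenius on the characters of some maximal torus of the special fiber. This torus lifts to $\bZ_\ell$, because the scheme of maximal tori is smooth. By Lemma~\ref{lem:transfer}, the generic fiber of the lift is isomorphic to $T_{\gamma_x} \otimes \bQ_\ell$ for a regular element $\gamma_x$. The compositum $K$ of the $K_{\gamma_x}$ has degree at most $B$. Fix a lift of Frobenius at $\ell$, and let $X' \subset X$ be the infinite set of primes whose Frobenius class in $\Gal(K/\bQ)$ contains it.

Let $\cU$ contain $X'$, and put $H=H_\cU$. By Lemma~\ref{lem:sub}, the maximal tori of $H^\circ$ are geometrically conjugate to $T_0$, and $r_\cU^{\sss}(\gamma_x^N) \in H^\circ(k)$. By Lemma~\ref{lem:torus}, $H^\circ$ has a maximal torus isomorphic to $T_{\gamma_x} \otimes k$ for every $x \in W\theta$.

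The Frobenius automorphisms of the factors define an automorphism $\phi$ of $\Omega$ over $k$. By the choice of $X'$, it acts on the characters of $T_{\gamma_x} \otimes k$ with the characteristic polynomial of $x$. If we identify the maximal $k$-tori of $H^\circ$ with a fixed one by conjugation over $\Omega$, the actions of $\phi$ all lie in a single coset $W_H\theta_H$ of the Weyl group of $H^\circ$. So every characteristic polynomial occurring in $W\theta$ occurs in $W_H\theta_H$. Lemma~\ref{lem:springer} gives $\dim H \ge \dim G$, and Lemma~\ref{lem:sub} finishes the proof.
\end{proof}

\subsection{Separating the constituents}

\begin{proposition} \label{prop:distinct}
For all but finitely many $\ell \in \Pi$, the following holds. If $\sigma$ and $\sigma'$ are direct sums of constituents of $\rho_\ell \otimes \ol{\bQ}_\ell$, with any multiplicities, and $\ol{\sigma} \cong \ol{\sigma}'$, then $\sigma \cong \sigma'$.
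\end{proposition}

\begin{proof}
In each coset $s \in \Gamma/\Gamma^\circ$, choose a rational element $\gamma_s$ for which the number $\nu_s$ of distinct roots of $P_{\gamma_s}$ is as large as possible. Exclude the finitely many $\ell$ at which some $\gamma_s$ is not good, or at which two distinct roots of some $P_{\gamma_s}$ become congruent.

The eigenvalues of $\sigma(\gamma_s)$ and $\sigma'(\gamma_s)$ are roots of $P_{\gamma_s}$. They agree as multi-sets after reduction, so they agree. Surround the roots of $P_{\gamma_s}$ by $\nu_s$ disjoint discs in $\ol{\bQ}_\ell$. By continuity of roots, there is an open subgroup $U \subset \Gamma^\circ$ such that, for each of $\rho_\ell$, $\sigma$, and $\sigma'$, the number of eigenvalues of $\gamma$ in each disc, counted with multiplicity, is constant for $\gamma \in \gamma_sU$.

Suppose $\gamma \in \gamma_sU$ is rational and good at $\ell$. Then $\rho_\ell(\gamma)$ has at most $\nu_s$ distinct eigenvalues, hence exactly one in each disc. It follows that $\tr \sigma(\gamma)=\tr \sigma'(\gamma)$. Such $\gamma$ are dense in $\gamma_sU$, whose image is Zariski dense in the component of $G_\ell$ indexed by $s$. As $s$ was arbitrary, $\sigma$ and $\sigma'$ have the same character on $G_\ell$.
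\end{proof}

\subsection{Proof of the main theorem} \label{ss:proof}

We first reduce to a system over $\bQ$. By density, the character of $\rho_v$ takes values in $E_v$, so the constituents of $\rho_v$ occur in Galois orbits over $E_v$. The Schur index of a constituent divides its dimension, so $\rho_v^{\oplus n!}$ is defined over $E_v$. Regard the sum of these models over $v \mid \ell$ as a $\bQ_\ell$-representation $\rho_\ell$. This gives an abstract compatible system over $\bQ$, with polynomials $\mathrm{N}_{E/\bQ}(P_\gamma)^{n!}$. Each $\rho_v$ is a summand of $\rho_\ell \otimes \ol{\bQ}_\ell$, so it suffices to treat $\{\rho_\ell\}$. We may also add the regular representation of $\Gamma/\Gamma^\circ$ to each $\rho_\ell$; this does not change $\Gamma^\circ$.

Part~(a) is now Proposition~\ref{prop:distinct}. For (b), note that
\begin{equation} \label{eq:end}
\dim \End_\Gamma(\ol{\rho}_\ell)=\sum_{i,j} m_{\ell,i}m_{\ell,j} \dim \Hom_\Gamma(\ol{\rho}_{\ell,i},\ol{\rho}_{\ell,j}) \ge \sum_i m_{\ell,i}^2=\dim \End_\Gamma(\rho_\ell),
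\end{equation}
with equality exactly when the $\ol{\rho}_{\ell,i}$ are irreducible and pairwise non-isomorphic. Suppose the inequality is strict on a non-negligible set $X$. Take $G$, $X'$, and $\cU$ as in Theorem~\ref{thm:limit}, and let $e$ be the dimension of the commutant of $G$.

Since $r_\cU^{\sss}$ contains the regular representation of $\Gamma/\Gamma^\circ$, the group $H_\cU$ has at least as many components as $G$. So it is conjugate to $G$, and $\dim \End_\Gamma(r_\cU^{\sss})=e$. On the other hand, $\ol{\rho}_\ell$ has $e+1$ linearly independent endomorphisms for every $\ell \in X'$, and hence so does $r_\cU$. This is a contradiction, since passing to the associated graded of a filtration cannot decrease the dimension of the endomorphism algebra. \qed

\subsection{Further results}

The refinements at the end of \cite{psw} also hold in the present generality, and for all constituents at once.

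\begin{corollary}
Let $\{\rho_v\}_{v \in \Sigma(\Pi)}$ be an abstract compatible system and let $d \ge 1$. For $\ell \in \Pi$ outside a negligible set, and all $v \mid \ell$, the following hold.
\begin{enumerate}[\rm (a)]
\item For every open subgroup $\Gamma' \subset \Gamma$ of index at most $d$, the distinct irreducible constituents of $\rho_v|_{\Gamma'}$ have irreducible, pairwise non-isomorphic reductions.
\item If $\Gamma=\Gamma_F$ for a number field $F$, then each $\ol{\rho}_{v,i}$ is irreducible on $\Gamma_{F(\zeta_\ell)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
As in \S \ref{ss:proof}, we may work over $\bQ$. Let $\Delta \subset \Gamma^\circ$ be generated by the $d!$-th powers of elements of $\Gamma^\circ$. The Zariski closure of $r_\cU^{\sss}(\Delta)$ contains $H_\cU^\circ$. So the argument just given shows that $\dim \End_\Delta(\ol{\rho}_\ell) \le \dim \End_{\Gamma^\circ}(\rho_\ell)$ outside a negligible set, and then $\End_\Delta(\ol{\rho}_\ell)=\End_{\Gamma^\circ}(\ol{\rho}_\ell)$ by \eqref{eq:end}. Every $\Gamma'$ contains $\Delta$, so $\Gamma'$ and $\Gamma'\Gamma^\circ$ have the same commutant on $\ol{\rho}_\ell$. They also have the same commutant on $\rho_\ell$, and both act semi-simply on $\ol{\rho}_\ell$ if $\ell>d$. Now (a) follows from \eqref{eq:end} and from Theorem~\ref{thm:main}, applied to the finitely many subgroups containing $\Gamma^\circ$.

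If $\ol{\rho}_{v,i}$ is irreducible but becomes reducible over the cyclic extension $F(\zeta_\ell)$, then by Clifford theory it becomes reducible over a subextension $F'$ of degree at most $n$. For large $\ell$ we have $\Gamma_{F'}\Gamma^\circ=\Gamma$, so $\rho_{v,i}|_{\Gamma_{F'}}$ is irreducible. Thus (b) follows from (a) with $d=n$.
\end{proof}

\section{Systems with many exceptional primes}

In this section we prove Theorem~\ref{thm:sharp}. Frobenius elements are arithmetic, and $\kappa$ is the $\ell$-adic cyclotomic character, of Hodge--Tate weight~1. We always have $\ell \ge 5$. All two-dimensional Galois representations, local or global, are required to be continuous with determinant $\kappa$ or its reduction.

A \emph{prescription} is a finite set $R$ of primes $p \ge 5$, together with integers $a_p$ satisfying $a_p^2<4p$. A representation $\Gamma_{\bQ_p} \to \GL_2(\bZ_\ell)$ is \emph{admissible} for $R$ under the following conditions.
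\begin{itemize}
\item If $p=\ell$, it is crystalline with Hodge--Tate weights $0$ and $1$.
\item If $p \in R \setminus \{\ell\}$, it is unramified and Frobenius has trace $a_p$.
\end{itemize}
There is no condition for other $p$. An \emph{approximation of level $m$} for $R$ is a representation $r \colon \Gamma_\bQ \to \GL_2(\bZ/\ell^m)$ such that every $r|_{\Gamma_{\bQ_p}}$ has an admissible lift, and the image of $r$ modulo $\ell$ contains the scalar matrix~$2$.

\subsection{Approximations of level one}

\begin{proposition} \label{prop:start}
Fix $R$ and $\ell$. There is a constant $C$ such that, for every $B$, there is an approximation of level~1 ramified at no more than $C$ primes outside $\{2,\ell\}$, all larger than $B$. If $\ell$ splits in $\bQ(\sqrt{a_p^2-4p})$ for all $p \in R$, this approximation can be taken to be reducible.
\end{proposition}

\begin{proof}
For $p \in R$, choose an elliptic curve over $\bF_p$ with Frobenius trace $a_p$; one exists by Deuring's theorem \cite[Theorem~4.1]{waterhouse}. If $\ell \notin R$, choose any elliptic curve over $\bF_\ell$. Choose also a prime $q_0 \ge 5$ outside $R \cup \{\ell\}$ and an elliptic curve over $\bF_{q_0}$ on whose $\ell$-torsion Frobenius acts as~$2$. These can be found by applying Chebotarev's theorem to a curve over $\bQ$ with surjective mod~$\ell$ representation \cite[5.5.6]{serre}.

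Let $Q$ be the product of the primes in $R \cup \{\ell,q_0\}$. Choose integers $b$ and $c$, with $3 \nmid b$, such that $y^2=x^3+bx+c$ reduces to all the chosen curves. The polynomial $4b^3+27(c+Qt)^2$ has no fixed prime divisor. By Brun's sieve \cite[Chapter~2]{sieve}, there is $\delta>0$ such that for infinitely many positive integers $t$ its value has no prime factor below $t^\delta$. These values have a bounded number of prime factors. For large such $t$, the $\ell$-torsion of $y^2=x^3+bx+(c+Qt)$ is the required approximation, and the Tate module supplies the admissible lifts.

Now suppose $\ell$ splits as in the statement. For $p \in R \setminus \{\ell\}$ choose a root $\alpha_p \in \bZ_\ell^\times$ of $t^2-a_pt+p$, and put $\alpha_3=2$. Let $s^e$ be a prime power exactly dividing $\ell-1$. Distinct odd primes are independent modulo $s$th powers in $\bQ(\zeta_{s^e})^\times$. Indeed, for odd $s$ a radical extension of $\bQ$ of degree $s$ is not abelian, and for $s=2$ the cyclotomic field is unramified at odd primes. By Kummer theory and Chebotarev's theorem, there are arbitrarily large primes $q$ carrying a character of $(\bZ/q)^\times$, of order dividing $s^e$, with prescribed values at finitely many given odd primes.

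Taking one such character for each $s$, we obtain $\chi \colon \Gamma_\bQ \to \bF_\ell^\times$ with $\chi(\Frob_p) \equiv \alpha_p$ for $p=3$ and $p \in R \setminus \{\ell\}$. It is ramified at fewer than $\ell$ primes, all larger than $B$ and $\ell$. Put $r=\chi \oplus \chi^{-1}\ol{\kappa}$. As $\chi$ is unramified at $\ell$, the pair $(\chi,\ol{\kappa})$ takes the value $(2,4)$, so $2 \in \im(r)$. At $p \in R \setminus \{\ell\}$, an admissible lift is given by $\Frob_p \mapsto \mathrm{diag}(\alpha_p,p/\alpha_p)$. At all other primes, use $\widetilde{\chi} \oplus \widetilde{\chi}^{-1}\kappa$, where $\widetilde{\chi}$ is the Teichm\"uller lift.
\end{proof}

\subsection{Raising the level}

\begin{proposition} \label{prop:lift}
Let $r$ be an approximation of level $m$ for $R$, let $\tau_\ell$ be an admissible lift of $r|_{\Gamma_{\bQ_\ell}}$, and let $B>0$. Then $r$ lifts to an approximation $r'$ of level $m+1$ for $R$ such that:
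\begin{enumerate}[\rm (a)]
\item $r'$ has six new ramified primes, all larger than $B$;
\item $\tau_\ell$ lifts $r'|_{\Gamma_{\bQ_\ell}}$;
\item the image of $r'$ contains $1+\ell^m \mathfrak{sl}_2(\bF_\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=\mathfrak{sl}_2(\bF_\ell)$ with the adjoint action, and $M^*=\Hom(M,\mu_\ell)$. Fix a basis $e_1,e_2,e_3$ of $M$ consisting of nilpotent matrices. Fix also an isomorphism of groups $\mu_\ell \cong \frac{1}{\ell}\bZ/\bZ$. Since $\ell$ is odd, the real place plays no role.

\emph{Step 1: a provisional lift.} Let $K$ be the field cut out by $r$, or by a lift of $r$ modulo $\ell^{m+1}$. A high $\ell$-power of a matrix congruent to~$2$ is scalar. So $\Gal(K/\bQ)$ has a central element $\xi$ that acts trivially on $M$ and by $4$ on $M^*$. As $\ell \ne 3$, we get $\rH^1(\Gal(K/\bQ),M^*)=0$, and so restriction gives an injection
\begin{equation} \label{eq:inj}
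\rH^1(\bQ,M^*) \hookrightarrow \Hom(\Gamma_K,M^*).
\end{equation}
By Chebotarev's theorem, a locally trivial class in $\rH^1(\bQ,M^*)$ is therefore zero. By Poitou--Tate duality \cite[Chapter~VIII]{nsw}, the same holds for $\rH^2(\bQ,M)$. Since $r$ lifts locally everywhere, it has a lift $r_0$ modulo $\ell^{m+1}$. From now on $K$ is the field cut out by $r_0$.

Let $T$ be a finite set of primes containing $R$, $\ell$, and the primes ramified in $K$. For $p \in T \setminus \{\ell\}$, choose an admissible lift $\tau_p$ of $r|_{\Gamma_{\bQ_p}}$, unramified if $r$ is unramified at $p$. For $p \in T$, write $\tau_p \equiv (1+\ell^mz_p)r_0$ modulo $\ell^{m+1}$. This defines classes $z_p \in \rH^1(\bQ_p,M)$.

\emph{Step 2: auxiliary classes.} Let $q \notin T$ split completely in $K$, and let $\phi$ be a Frobenius element in a decomposition group at $q$. Local classes at $q$ are homomorphisms. By local duality there is an element $\iota$ of the inertia group, generating its pro-$\ell$ quotient, such that the local pairing is given by $\langle h,\psi \rangle_q=\psi(\phi)(h(\iota))$ for all $h \in \rH^1(\bQ_q,M)$ and all unramified $\psi \in \rH^1(\bQ_q,M^*)$.

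For $k=1,2,\ldots$ we construct a class $h_k \in \rH^1(\bQ,M)$ and three new primes $q_{k,1},q_{k,2},q_{k,3}>B$ of this kind, with elements $\phi_{k,i}$ and $\iota_{k,i}$. Writing $b_{k,i}=h_k(\phi_{k,i})$, we require:
\begin{enumerate}[\rm (i)]
\item $h_k$ restricts to $z_p/2$ at each $p \in T$;
\item $h_k$ is unramified outside $T \cup \{q_{k,1},q_{k,2},q_{k,3}\}$, and $h_k(\iota_{k,i})=e_i$;
\item $h_k(\phi_{j,i})=h_j(\phi_{k,i})=-b_{j,i}$ for all $j<k$ and all $i$.
\end{enumerate}
Suppose this is done for indices below $k$, and let $T'$ consist of $T$ and the primes used so far. For $p \in T$, put $z'_p=z_p/2$. For $p=q_{j,i}$, let $z'_p$ be the unramified class with value $-b_{j,i}$ at $\phi_{j,i}$. Let $\cH \subset \rH^1(\bQ,M^*)$ be the finite group of classes unramified outside $T'$. Let $K_1$ be the abelian extension of $K$ cut out by $\cH$, and $K_2$ the one cut out by $h_1,\ldots,h_{k-1}$. They are linearly disjoint over $K$, because $\xi$ acts by $4$ on $\Gal(K_1/K)$ and trivially on $\Gal(K_2/K)$.

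Consider the homomorphism from $\Gal(K_1/K)^3$ to the dual of $\cH$ that sends $(\sigma_i)$ to the functional $\psi \mapsto \sum_i \psi(\sigma_i)(e_i)$. It is surjective, since by \eqref{eq:inj} no non-zero $\psi$ is killed by its image. The map $(h_j)_{j<k} \colon \Gal(K_2/K) \to M^{k-1}$ is also surjective, by (ii). So there are $\sigma_1,\sigma_2,\sigma_3 \in \Gal(K_1K_2/K)$ with $h_j(\sigma_i)=-b_{j,i}$ for $j<k$ and
\begin{equation} \label{eq:recip}
\sum_{p \in T'} \langle z'_p,\psi \rangle_p+\sum_{i=1}^3 \psi(\sigma_i)(e_i)=0 \qquad \text{for all } \psi \in \cH.
\end{equation}
Choose distinct primes $q_{k,i}>B$ outside $T'$ with Frobenius elements $\phi_{k,i}$ restricting to $\sigma_i$. The Poitou--Tate sequence
\[
\rH^1(\bQ,M) \to \bigoplus_{p \in T'} \rH^1(\bQ_p,M) \oplus \bigoplus_{p \notin T'} \rH^1(\bQ_p,M)/\rH^1_{\rm ur}(\bQ_p,M) \to \cH^\vee
\]
is exact. By \eqref{eq:recip}, it provides a class $h_k$ that restricts to $z'_p$ at each $p \in T'$, has $h_k(\iota_{k,i})=e_i$, and is unramified elsewhere. Conditions (i)--(iii) hold.

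\emph{Step 3: doubling.} Since $M^3$ is finite, there are $j<k$ with $b_{j,i}=b_{k,i}$ for all $i$. Let $h$ be a cocycle representing $h_j+h_k$, and put $r'=(1+\ell^mh)r_0$. At $p \in T$, the representation $r'$ is conjugate to the reduction of $\tau_p$ by a matrix congruent to $1$ modulo $\ell^m$. Changing $h$ by a coboundary, we arrange (b).

Let $q$ be $q_{j,i}$ or $q_{k,i}$, with its elements $\phi$ and $\iota$. By (ii) and (iii), we have $r'(\phi)=1$ and $r'(\iota)=1+\ell^me_i$. This gives (a) and (c). As $K$ contains $\zeta_{\ell^{m+1}}$, we have $q \equiv 1 \pmod{\ell^{m+1}}$. Hence $r'|_{\Gamma_{\bQ_q}}$ is the reduction of a conjugate of the tame representation
\[
\phi \mapsto \mat{q}{0}{0}{1}, \qquad \iota \mapsto \mat{1}{\ell^m}{0}{1}.
\]
The remaining primes lie outside $R$ and are unramified in $r'$, so admissible lifts exist there too.
\end{proof}

\subsection{Choosing the traces}

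\begin{lemma} \label{lem:trace}
Let $u \in \GL_2(\bZ/\ell^m)$ have determinant $p$. There is a residue class modulo $\ell^{2m}$ each of whose members is the trace of a lift of $u$ to $\GL_2(\bZ_\ell)$ with determinant $p$.
\end{lemma}

\begin{proof}
Choose a lift with determinant $p$. After multiplying on the right by $\mat{1}{\ell^m}{0}{1}$ if necessary, we may assume that its upper right entry $b$ is not divisible by $\ell^{m+1}$. Multiplying on the right by $\mat{1}{0}{t}{1}$, with $t \in \ell^m\bZ_\ell$, adds $bt$ to the trace.
\end{proof}

\begin{lemma} \label{lem:cover}
Let $Q$ be an odd positive integer and let $\eta>0$. There are a finite set $\cD$ of imaginary quadratic fields and a set $U$ of primes of natural density less than $\eta$ with the following property. For every prime $p \notin U$, each residue class modulo $Q$ contains an integer $a$ with $\bQ(\sqrt{a^2-4p}) \in \cD$.
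\end{lemma}

\begin{proof}
It suffices to treat one unit class $u$ for $p$ and one class $c$ for $a$ at a time. Choose representatives with $c$ odd and $4u>c^2$. Write $4u-c^2=ef$ with $e,f>0$, where $e$ divides a power of $Q$ and $f$ is prime to $Q$. For a prime $q \equiv f \pmod{4Q}$, put
\[
K_q=\bQ(\sqrt{-eq}), \qquad \alpha_q=\tfrac{1}{2}(c+\sqrt{-eq}).
\]
As $-eq \equiv 1 \pmod 4$, the element $\alpha_q$ is integral. Its trace is $c$ and its norm is $u$ modulo $Q$.

Let $L_q$ be the ray class field of $K_q$ of modulus $Q$. It is Galois over $\bQ$, is unramified at primes not dividing $qQ$, and contains $\bQ(\zeta_Q)$. The trivial bound on class numbers gives $[L_q:\bQ]=O(q)$. The Artin symbol $\sigma_q$ of $(\alpha_q)$ restricts to $u$ on $\bQ(\zeta_Q)$. If the Frobenius class of $p$ in $\Gal(L_q/\bQ)$ contains $\sigma_q$, then $p$ is the norm of an integer of $K_q$ congruent to $\alpha_q$ modulo $Q$. The trace $a$ of this integer satisfies $a \equiv c \pmod Q$ and $\bQ(\sqrt{a^2-4p})=K_q$.

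We claim that the $L_q$ are linearly disjoint over $\bQ(\zeta_Q)$. It is enough to show that the largest subfield $L'$ of $L_q$ unramified at $q$ is $\bQ(\zeta_Q)$. The field $L'$ is Galois over $\bQ$ and meets $K_q$ trivially, so it is abelian over $\bQ$. Let $\chi$ be an idele class character belonging to $L'$. It is unramified at primes not dividing $Q$, and $\chi \circ \mathrm{N}_{K_q/\bQ}$ has conductor dividing $Q$. So for each prime $s \mid Q$, the character $\chi$ kills the squares in $1+Q\bZ_s$. These exhaust $1+Q\bZ_s$ because $s$ is odd. This proves the claim.

Let $\cD=\{K_q : q \le z\}$. By Chebotarev's theorem, the primes $p \equiv u \pmod Q$ whose Frobenius class misses $\sigma_q$ for all $q \le z$ have density at most $\prod_{q \le z} (1-[L_q:\bQ]^{-1})$. This tends to $0$ as $z \to \infty$, since $\sum 1/q$ diverges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

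We first fix numbers $5=x_1<y_1<x_2<y_2<\cdots$, tending to infinity, and finite sets of fields $\emptyset=\cD_0 \subset \cD_1 \subset \cdots$. Given $x_j$, put $Q_j=\prod_{5 \le \ell \le x_j} \ell^{2j}$. Apply Lemma~\ref{lem:cover} to $Q_j$ and $\eta=2^{-j}$ to obtain $\cD_j \supset \cD_{j-1}$ and $U_j$. Choose $y_j>x_j$ so that
\begin{equation} \label{eq:U}
\#\{p \in U_j : p \le x\} \le 2^{-j}\pi(x) \qquad \text{for all } x \ge y_j.
\end{equation}
The primes that split in every field of $\cD_j$ have positive density. So we can choose $x_{j+1}>y_j$ such that the set $X_{j+1}$ of these primes in $(x_j,x_{j+1}]$ has at least $\epsilon(x_{j+1})\pi(x_{j+1})$ elements.

We now construct an increasing sequence of prescriptions $R_j$, and for each $5 \le \ell \le x_j$ an approximation $r_{\ell,j}$ of level $j$ for $R_j$. The primes of $R_j$ will be at most $y_j$, and their fields $\bQ(\sqrt{a_p^2-4p})$ will lie in $\cD_{j-1}$. Start with $R_1=\emptyset$, and obtain $r_{5,1}$ from Proposition~\ref{prop:start}.

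Suppose stage $j$ is complete. Form $R_{j+1}$ by adding to $R_j$ all primes $p \in (y_j,y_{j+1}]$ that lie outside $U_j$ and are unramified in every $r_{\ell,j}$. For such a $p$, Lemma~\ref{lem:trace}, applied to the matrices $r_{\ell,j}(\Frob_p)$, gives a residue class modulo $Q_j$. Since $p \notin U_j$, we can choose $a_p$ in this class with $\bQ(\sqrt{a_p^2-4p}) \in \cD_j$. In particular $a_p^2<4p$. Each $r_{\ell,j}$ is then an approximation for $R_{j+1}$, and we lift it to $r_{\ell,j+1}$ by Proposition~\ref{prop:lift}.

For $\ell \in (x_j,x_{j+1}]$, take an approximation of level~1 for $R_{j+1}$ from Proposition~\ref{prop:start}, choosing it reducible if $\ell \in X_{j+1}$. Then apply Proposition~\ref{prop:lift} $j$ times to obtain $r_{\ell,j+1}$. For each $\ell$ we use the same local lift $\tau_\ell$ at every level. This completes stage $j+1$.

Each use of either proposition introduces a number of ramified primes that is bounded independently of $B$. At each use, we choose $B$ larger than before, and so large that for $x \ge B$ the value $g(x)$ exceeds the sum of all these bounds so far, including the current one. We may assume $g(x) \le \sqrt{x}$. Let $S_0$ be the set of odd primes $p$ that ramify in some $r_{\ell,j}$ with $\ell \ne p$. Then $S_0$ has at most $g(x)$ elements up to $x$, and in particular has density~0.

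Put $\rho_\ell=\varprojlim_j r_{\ell,j}$, and let $S$ be the complement of $\bigcup_j R_j$. A prime of $S$ either is at most $y_1$, or lies in $S_0$, or lies in $U_j \cap (y_j,y_{j+1}]$ for some $j$. For any $J$, the number of primes of the last kind up to $x$ is at most $\pi(y_J)+2^{1-J}\pi(x)$, by \eqref{eq:U}. So $S$ has natural density~0.

Assertions (a) and (c) hold by construction, and (d) holds with $x=x_j$ for every $j \ge 2$. The restriction of $\rho_\ell$ to $\Gamma_{\bQ_\ell}$ is $\tau_\ell$, which is crystalline with weights $0$ and $1$. By Proposition~\ref{prop:lift}(c), the Lie algebra of $\im(\rho_\ell)$ surjects onto $\mathfrak{pgl}_2(\bQ_\ell)$, and so contains $\mathfrak{sl}_2(\bQ_\ell)$. Since $\det \rho_\ell=\kappa$ has infinite order, the image is open. This proves (b). \qed

\end{document}
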